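# The growth of the number of boundary slopes of immersed surfaces in 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a boundary component, of genus $h$, of a compact hyperbolic 3-manifold $M$. Every slope on $S$ bounds an immersed essential surface, and the least genus of such a surface is comparable to the length of the slope. Hence the number of boundary slopes of surfaces of genus at most $g$ grows like $g^{6h-6}$, or like $g^2$ if $S$ is a torus. For $h\ge2$ the upper bound holds with a constant depending only on $h$, and the largest number of such slopes, over all $M$, lies between two fixed powers of $\binom{g+h}{h}$.

&nbsp;

Throughout, $M$ is a *simple* 3-manifold: compact, connected, orientable, irreducible, $\partial$-irreducible, acylindrical, atoroidal, and not a ball. By Thurston's theorem, $M$ minus its boundary tori has a finite volume hyperbolic metric with totally geodesic boundary. Let $S$ be a component of $\partial M$ and $h$ its genus. A *slope* is an isotopy class $c$ of essential simple loops on $S$. Its geodesic length is $\ell(c)$, measured on a fixed horospherical torus if $h=1$.

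A proper immersion of a compact connected orientable surface $F$ in $M$ is *essential* if it is $\pi_1$-injective and no essential arc of $F$ can be homotoped into $\partial M$ with its ends fixed. If $\partial F$ is nonempty and each of its components is homotopic in $S$ to a nonzero multiple of $c$, then $c$ is a *boundary slope*. Write $\operatorname{gen}(c)$ for the least genus of such an $F$, and $N_S(g)$ for the number of slopes with $\operatorname{gen}(c)\le g$.

**Questions.**

(1) For a given $M$, which slopes are boundary slopes, and how fast does $N_S(g)$ grow?

(2) How large can $N_S(g)$ be when only $g$ and $h$ are prescribed?

The following is known.

(1) If $\partial M$ is a torus, only finitely many slopes bound embedded essential surfaces, by Hatcher [Ha].

(2) If $S$ is a torus, then $N_S(g)\le C(g+1)^2$, by Hass, Rubinstein and Wang [HRW] and Agol [Ag1]. Li, Qiu and Wang [LQW] extended the quadratic bound to nonhyperbolic manifolds bounded by a torus.

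(3) If $M$ is bounded by tori, every slope is a boundary slope. Oertel [Oe] gave an example, and the general case is due to Baker and Cooper [BC] and Przytycki and Wise [PW]; see also Cooper and Futer [CF]. These theorems do not estimate the genus.

(4) If $h\ge2$, Hass, Wang and Zhou [HWZ] proved that $N_S(g)$ is finite. They bounded it in terms of $g$ and the genus of $\partial M$, by a function exponential in the product of the two. See Lackenby [La] for a related length estimate.

(5) A closed hyperbolic surface of genus $h$ has on the order of $L^{6h-6}$ simple closed geodesics of length at most $L$, by Rivin [Ri] and Mirzakhani [Mi]. With the length estimate of [HWZ], this gives $N_S(g)=O(g^{6h-6})$, with a constant depending on $M$. We know of no earlier lower bound valid for all $M$ when $h\geq 2$.

Our first result reverses the length estimates behind (2) and (4). It extends (3) to boundary of any genus, with the best possible order for the genus of the surface.

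**Theorem 1.** *Every slope $c$ on $S$ is a boundary slope, and there is $C=C(M)$ such that*
$$\ell(c)/C\ \le\ \operatorname{gen}(c)+1\ \le\ C\,\ell(c).$$
*The upper bound is realized by a surface with at most two boundary components. For all but finitely many $c$, each of them is homotopic to $c$ itself.*

Combining this with (5), or with the count of primitive lattice vectors when $h=1$, answers Question (1).

**Theorem 2.** *Put $d=6h-6$ if $h\ge2$ and $d=2$ if $h=1$. There is $C=C(M)$ such that, for all large $g$,*
$$g^d/C\ \le\ N_S(g)\ \le\ Cg^d .$$

In particular the quadratic bound of [HRW] has the right order in every cusped hyperbolic 3-manifold.

We turn to Question (2). Here counting by length is not enough: as $S$ varies, the number of simple geodesics of length at most $L$ can be exponential in $L$. Nevertheless the same exponent holds uniformly.

**Theorem 3.** *There is an absolute constant $C$ such that, for all $M$, all $S$ of genus $h\ge2$ and all $g\ge0$,*
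$$N_S(g)\le \bigl(C(1+g/h)\bigr)^{6h-6}.$$

**Definition.** Let $n(g,h)$ be the maximum of $N_S(g)$ over all simple $M$ and all components $S$ of $\partial M$ of genus $h$.

**Theorem 4.** *There is an absolute constant $C$ such that, for all $h\ge2$ and $g\ge9$,*
$$\binom{g+h}{h}^{1/C}\le\ n(g,h)\ \le\ \binom{g+h}{h}^{C}.$$

**Remark on Theorems 2–4.** For fixed $h$, the function $n(g,h)$ has order exactly $g^{6h-6}$. For fixed $g$ it is polynomially bounded in $h$, and the degree must grow linearly with $g$. We do not determine that degree exactly, nor whether $N_S(g)/g^d$ has a limit.

The surfaces in Theorems 1 and 4 come from a group-theoretic criterion. Put $\Gamma=\pi_1M$ and $\Pi=\pi_1S$. A group counts as a free factor of itself.

**Theorem 5.** *Let $1\ne c\in\Pi$, and let $H\le\Gamma$ be finitely generated. Suppose that $H\cap\Pi=\langle c\rangle$ and that $\langle c\rangle$ is not a free factor of $H$. Then there is an essential surface of genus at most $\operatorname{rank}H$ with one or two boundary components, each homotopic in $S$ to $c^{\pm1}$.*

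For Theorem 1 we generate $H$ by $c$ and a chain of about $\ell(c)$ one-ended groups, drawn from finitely many conjugacy classes and placed along $c$. The technique of combining deep finite index subgroups follows Gitik [Gi], Baker and Cooper [BC] and Martínez-Pedroza [MP]. Closing up a surface with covers of $\partial M$, and finding surfaces in the boundary of a core, are ideas from Cooper, Long and Reid [CLR] and [BC]. The proof of Theorem 3 refines the collar argument of [HWZ], using the discs of Basmajian [Ba].

## Proof of Theorem 1

The left inequality is known. For $h\ge2$ it is inequality (11) of [HWZ], and it also follows from Lemma 4 below. For $h=1$ it follows from [Ag1, Theorem 5.1], which bounds the total length of $\partial F$ by $6|\chi(F)|$; if $M$ has geodesic boundary, apply this in the double. We prove the right inequality.

The group $\Gamma$ acts on $\mathbb H^3$. It lies in a lattice $\widehat\Gamma$, the fundamental group of the double of $M$ along its geodesic boundary. If there is no such boundary, $\widehat\Gamma=\Gamma$. Each lift $Q$ of the geodesic boundary is a plane, which cuts off an open round disc $D_Q$ at infinity. These discs have disjoint closures, and the limit set $\Lambda(\Gamma)$ is the complement of their union.

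We use three published results.

(A) *Given two disjoint closed round discs in the sphere, $\widehat\Gamma$ has a convex cocompact closed surface subgroup whose limit set is a Jordan curve separating their interiors.* This is [CF, Theorem 1.1], which rests on Kahn and Markovic [KM]; see also [KW].

(B) *Finitely generated subgroups of $\widehat\Gamma$ are separable* [Ag2], [Wi].

(C) *If $A,B\le\widehat\Gamma$, with $A$ convex cocompact and $B$ geometrically finite, then $A\cap B$ is convex cocompact (possibly trivial) and $\Lambda(A\cap B)=\Lambda(A)\cap\Lambda(B)$* [SS].

Fix $o\in\mathbb H^3$. For isometries $a,b$ put
$$|a|=d(o,ao),\qquad \langle a,b\rangle=\tfrac12\bigl(|a|+|b|-|a^{-1}b|\bigr).$$
By (B), if $B\le A\le\Gamma$ with $B$ finitely generated, and $R>0$, then there is a finite index subgroup $A'\le A$ containing $B$ with $|a|\ge R$ for all $a\in A'\setminus B$.

For a constant $\delta>0$ we have
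$$\langle a,ab\rangle=|a|-\langle a^{-1},b\rangle,\qquad \langle a,b\rangle\ge\min\{\langle a,z\rangle,\langle z,b\rangle\}-\delta. \tag{1}$$
It follows that
$$\langle a,p\rangle\le e,\quad \langle p^{-1},b\rangle\le e,\quad |p|>2e+\delta\quad\Longrightarrow\quad\langle a,pb\rangle\le e+\delta. \tag{2}$$
Also, $\langle a,b\rangle$ is bounded when $ao$ and $bo$ range over two subsets of $\Gamma o$ with no common accumulation point at infinity.

**Step 1. Two standard estimates.**

**Lemma 1.** *Let $A,B\le\Gamma$ be convex cocompact, and let $A_0$ have finite index in $A\cap B$. There is $E$ such that for all $a\in A$ and $b\in B$, some $x\in A_0$ satisfies*
$$|x^{-1}a|\le|a|-\langle a,b\rangle+E,\qquad |x^{-1}b|\le|b|-\langle a,b\rangle+E.$$

*Proof.* The points at distance $\langle a,b\rangle$ from $o$ on $[o,ao]$ and $[o,bo]$ are a bounded distance apart. They are within bounded distance of points $a'o$ and $b'o$, with $a'\in A$ and $b'\in B$. So $a'^{-1}b'$ takes only finitely many values. Write each value once and for all as $a_0^{-1}b_0$, with $a_0\in A$ and $b_0\in B$. Then $a'a_0^{-1}=b'b_0^{-1}\in A\cap B$. Thus both points are within bounded distance of $xo$ for some $x\in A_0$. ∎

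**Lemma 2.** *Let $w=p_0\sigma_1p_1\cdots\sigma_np_n$ with $n\ge1$, and put $\sigma_{n+1}=1$. Suppose that $e_0,\dots,e_n$ satisfy, for $1\le i\le n$,*
$$\langle p_{i-1}^{-1},\sigma_i\rangle\le e_{i-1},\qquad \langle\sigma_i^{-1},p_i\sigma_{i+1}\rangle\le e_i,\qquad |\sigma_i|\ge4(e_{i-1}+e_i+2\delta).$$
*Then $|w|\ge\sum|p_i|+\frac12\sum|\sigma_i|>0$ and $\langle p_0\sigma_1,w\rangle\ge\frac12|\sigma_1|$.*

*Proof.* Put $z_i=\sigma_ip_i\cdots\sigma_np_n$ and $z_{n+1}=1$. We show by downward induction that $\langle\sigma_i^{-1},p_iz_{i+1}\rangle\le e_i+\delta$. This holds for $i=n$.

Assume it for $i$, and write $p=p_{i-1}$. By (1), $\langle\sigma_i,z_i\rangle\ge|\sigma_i|-e_i-\delta>e_{i-1}+\delta$, and hence $\langle p^{-1},z_i\rangle\le e_{i-1}+\delta$. Since $\langle p^{-1},z_i\rangle\le|p|$, we also have
$$\langle p\sigma_i,pz_i\rangle=\langle\sigma_i,z_i\rangle+|p|-\langle p^{-1},\sigma_i\rangle-\langle p^{-1},z_i\rangle\ge|\sigma_i|-e_i-e_{i-1}-\delta\ge\tfrac12|\sigma_i|.$$
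This exceeds $e_{i-1}+\delta$, so (1) gives the inductive statement for $i-1$. For $i=1$ the display is the second conclusion. The bounds obtained also give
$$|p_{i-1}z_i|\ge|p_{i-1}|+|\sigma_i|+|p_iz_{i+1}|-2(e_{i-1}+e_i+2\delta),$$
and summing these gives the first conclusion. ∎

**Step 2. A one-ended group which meets its neighbors.**

Let $X$ be the component of the complement of $\Lambda(\Pi)$ whose closure contains $\Lambda(\Gamma)$. It is a round disc if $h\ge2$ and a plane if $h=1$. Its hyperbolic or Euclidean metric makes $X/\Pi$ isometric to $S$, and metric circles in $X$ are round. Write $D(x,\rho)$ for metric discs.

The discs $D_Q$ lying in $X$ are permuted freely by $\Pi$, so they embed in the compact surface $X/\Pi$. Choose $d_0\ge1$ bounding their diameters and the diameter of $S$. Fix $x_0\in X$, put $r=100d_0$, and let
$$\mathcal T=\{s\in\Pi:\ 2<d(x_0,sx_0)<2r-2\}.$$
This set is finite and closed under inversion.

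**Lemma 3.** *There is a one-ended convex cocompact group $\Sigma\le\Gamma$ whose limit set $K$ lies in $D(x_0,1.03r)$ and meets $sK$ for every $s\in\mathcal T$.*

*Proof.* By (A), choose a surface group $\widehat G\le\widehat\Gamma$ whose limit set $J$ runs around the annulus $r-1\le d(x_0,\cdot)\le r+1$. Put $G=\widehat G\cap\Gamma$. By (C), $G$ is convex cocompact with limit set $J\cap\Lambda(\Gamma)$.

Let $\mathcal Q$ be the set of boundary planes $Q$ with $\partial D_Q\cap J\neq\emptyset$. Since $J$ is too large to lie in one disc, $\mathcal Q$ includes every $Q$ for which $D_Q$ meets $J$. Put
$$K_0=\Lambda(G)\cup\bigcup_{Q\in\mathcal Q}\partial D_Q .$$
This set is compact, since the spherical diameters of the $D_Q$ tend to zero, and it lies in the closure of $D(x_0,1.02r)$. It is also connected. Indeed, a separation of $K_0$ would extend, on filling in the circles, to a separation of the connected set $J\cup\bigcup_{\mathcal Q}\overline{D_Q}$.

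For $s\in\mathcal T$, the discs in $X$ bounded by $J$ and $sJ$ overlap, and neither contains the other. So $J$ and $sJ$ share a point. Either that point is in $\Lambda(\Gamma)$, or it lies in some $D_Q$, and then $\partial D_Q$ lies in both $K_0$ and $sK_0$. In both cases $K_0$ meets $sK_0$.

By (C), each $Q\in\mathcal Q$ contains the axis of an element of $G$, so it meets the convex hull of $\Lambda(G)$. Hence $\mathcal Q$ has finitely many $G$-orbits. Let $Q_1,\dots,Q_k$ represent them, let $\Gamma_i$ be the stabilizer of $Q_i$ in $\Gamma$, and put $G_i=G\cap\Gamma_i$. For large $R$, choose a finite index subgroup $\Gamma_i'\le\Gamma_i$ containing $G_i$, with $|\sigma|\ge R$ on $\Gamma_i'\setminus G_i$. Define
$$\Sigma=\langle G,\Gamma_1',\dots,\Gamma_k'\rangle.$$

Write $w\in\Sigma\setminus G$ as $p_0\sigma_1\cdots\sigma_np_n$, with $p_j\in G$, $\sigma_j\in\Gamma'_{i_j}\setminus G_{i_j}$ and $n$ least. We may take each $\sigma_j$ shortest in its double coset $G_{i_j}\sigma_jG_{i_j}$. Lemma 1 then bounds $\langle\sigma_j^{\pm1},p\rangle$ for all $p\in G$.

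Minimality of $n$ gives $Q_{i_j}\ne p_jQ_{i_{j+1}}$ for $0<j<n$. So $\langle\sigma_j^{-1},p_j\sigma_{j+1}\rangle$ is bounded too. For long $p_j$ this follows from (2). For the finitely many other $p_j$ it holds because distinct planes have disjoint boundary circles. None of these bounds depends on $R$, so Lemma 2 applies when $R$ is large.

The first conclusion of Lemma 2 shows that the orbit map of $\Sigma$ is a quasi-isometric embedding. So $\Sigma$ is convex cocompact. The second shows that $\langle y,w\rangle\ge R/2$ for some $y\in\bigcup_iG\Gamma_i$. The sets $Go$ and $G\Gamma_io$ accumulate only on $K_0$. Hence, for large $R$, the limit set $K$ of $\Sigma$ lies in any prescribed neighborhood of $K_0$, in particular in $D(x_0,1.03r)$.

Finally $K_0\subset K$, so $K$ meets $sK$ for $s\in\mathcal T$. Every element of $G$ or of $\Gamma_i'$ carries $K_0$ to a set meeting $K_0$. Thus $\Sigma K_0$ is connected, and so is its closure $K$. Therefore $\Sigma$ is one-ended. ∎

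**Step 3. Choices independent of the slope.**

For $s\in\mathcal T$ put $A_s=\Sigma\cap s\Sigma s^{-1}$. By (C), this group is nontrivial and convex cocompact, with limit set $K\cap sK$. We make four choices, in order.

First choose $E_1$ such that:

(a) $\langle\sigma,p\rangle\le E_1$ for all $\sigma\in\Sigma$ and $p\in\Pi$;

(b) $\langle a,pb\rangle\le E_1$ whenever $p\in\Pi$, $a\in A$ and $b\in B$, where $A$ and $B$ are among the groups $\Sigma$, $A_s$, and $\Lambda(A)\cap p\Lambda(B)=\emptyset$.

Condition (a) can be met because $K$ misses $\Lambda(\Pi)$. Condition (b) can be met by (2) for long $p$, and by disjointness for the finitely many other $p$.

Second, choose a finite index normal subgroup $\Gamma_0$ of $\Gamma$ whose nontrivial elements satisfy $|a|\ge8(E_1+\delta)$. Put $A_s'=A_s\cap\Gamma_0$.

Third, let $E(s)$ be the constant of Lemma 1 for the groups $\Sigma$, $s\Sigma s^{-1}$ and $A_s'$. Choose $E_2\ge E_1$ with $E_2\ge E(s)+3|s|$ for all $s\in\mathcal T$.

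Fourth, for $s,t\in\mathcal T$ choose a finite index subgroup $\Sigma_{s,t}\le\Sigma$ which contains $\langle A_s',A_t'\rangle$, and whose other elements satisfy $|\sigma|\ge8(E_2+\delta)$.

**Step 4. The chain.**

Let $c\in\Pi$ represent the slope. Replace it by its least positive power whose translation length $L$ on $X$ is at least $4r$. This changes only finitely many slopes, and $L\le4r+\ell(c)$.

Choose an integer $m$ with $1.2r\le L/m\le1.8r$. Take points $y_j$, $j\in\mathbb Z$, at spacing $L/m$ along an axis of $c$, so that $y_{j+m}=cy_j$. Choose $\gamma_j\in\Pi$ with $d(\gamma_jx_0,y_j)\le d_0$ and $\gamma_{j+m}=c\gamma_j$. Then $\gamma_j^{-1}\gamma_{j\pm1}\in\mathcal T$. If $|i-j|\ge2$, then $d(\gamma_ix_0,\gamma_jx_0)\ge2.38r$. So the sets $K_j=\gamma_jK$ satisfy
$$K_i\cap K_j=\emptyset\quad\text{for }|i-j|\ge2. \tag{3}$$

With $s=\gamma_j^{-1}\gamma_{j+1}$ and $t=\gamma_j^{-1}\gamma_{j-1}$, define
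$$V_j=\gamma_j\Sigma_{s,t}\gamma_j^{-1},\qquad U_j=\gamma_jA_s'\gamma_j^{-1},\qquad B_j=\langle U_{j-1},U_j\rangle.$$
Since $\Gamma_0$ is normal, $U_{j-1}=\gamma_jA_t'\gamma_j^{-1}$. Thus $B_j\le V_j$, and $U_j$ is a nontrivial subgroup of $V_j\cap V_{j+1}$. Also $cV_jc^{-1}=V_{j+m}$.

Let $H_0$ be generated by all the $V_j$, and put $H=H_0\langle c\rangle$. The group $H$ is generated by $c,V_1,\dots,V_m$, and there are only finitely many groups $\Sigma_{s,t}$. So
$$\operatorname{rank}H\le 1+Cm\le C'\ell(c). \tag{4}$$

The group $\langle c\rangle$ is not a free factor of $H$. For suppose $H=\langle c\rangle*H'$, and consider the Bass–Serre tree. Edge stabilizers are trivial, so each one-ended group $V_j$ fixes a unique vertex. Since $U_j\ne1$, this vertex is the same for all $j$, and therefore $c$ fixes it. Its stabilizer is then $\langle c\rangle$, which cannot contain $V_j$.

**Step 5. The intersection with $\Pi$.**

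We show that $H_0\cap\Pi=1$, which gives $H\cap\Pi=\langle c\rangle$.

Call a nontrivial element of $U_j$ an *edge letter* at $j$, with *support* $K_j\cap K_{j+1}$. Call an element of $V_j\setminus B_j$ a *vertex letter* at $j$, with support $K_j$. These letters generate $H_0$. Let $1\ne w\in H_0$ be a product of letters $\xi_1\cdots\xi_n$, at $j_1,\dots,j_n$. Put $\sigma_i=\gamma_{j_i}^{-1}\xi_i\gamma_{j_i}\in\Sigma$. Then
$$w=p_0\sigma_1p_1\cdots\sigma_np_n,$$
where $p_0=\gamma_{j_1}$, $p_i=\gamma_{j_i}^{-1}\gamma_{j_{i+1}}$ and $p_n=\gamma_{j_n}^{-1}$ all lie in $\Pi$. Choose the product so as to minimize first the number of vertex letters, then $n$, and then $\sum|\sigma_i|$.

Two letters of the same kind at the same $j$ cannot be consecutive, since they could be merged. An edge letter at $j$ cannot be next to a vertex letter at $j$ or $j+1$, since it could be absorbed. By (3), two cases remain for $\xi_i$ and $\xi_{i+1}$.

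*Case 1. Their supports are disjoint.* Then $\langle\sigma_i^{-1},p_i\sigma_{i+1}\rangle\le E_1$ by (b). Put $e_i=E_1$.

*Case 2. They are vertex letters with $|j_i-j_{i+1}|=1$.* Then $p_i=s\in\mathcal T$. Apply Lemma 1 to $a=\sigma_i^{-1}$ and $b=s\sigma_{i+1}s^{-1}$ to obtain $x\in A_s'$. Replace $\sigma_i$ by $\sigma_ix$, and $\sigma_{i+1}$ by $s^{-1}x^{-1}s\,\sigma_{i+1}$. This preserves $w$. Both letters remain vertex letters, since they change by an element of $B_{j_i}\cap B_{j_{i+1}}$.

The sum $\sum|\sigma_i|$ increases by at most $2E(s)+4|s|-2\langle a,b\rangle$. Minimality gives $\langle a,b\rangle\le E(s)+2|s|$, and so $\langle\sigma_i^{-1},p_i\sigma_{i+1}\rangle\le E_2$. Put $e_i=E_2$.

Put $e_0=e_n=E_1$. Edge letters occur only in Case 1. So (a) and the choices of $\Gamma_0$ and $\Sigma_{s,t}$ give all the hypotheses of Lemma 2. They still hold if $p_n$ is replaced by any other element of $\Pi$. If $w$ were in $\Pi$, replacing $p_n$ by $p_nw^{-1}$ would give $|1|>0$. Hence $H_0\cap\Pi=1$.

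Theorem 5 and (4) now complete the proof. ∎

## Proof of Theorem 3

In this proof all constants are absolute. The lifts of $S$ to $\mathbb H^3$ will be called $S$-planes. A continuous function $u:S\to[0,\infty)$ is *admissible* if its lift satisfies $u(x)+u(y)\le d(x,y)$ whenever $x$ and $y$ lie on different $S$-planes. We identify a slope with its geodesic.

**Lemma 4.** *If $u$ is admissible and $\operatorname{gen}(c)\le g$, then $\int_c\sinh u\,ds\le2\pi(2g+1)$.*

*Proof.* Let $F$ realize $c$, with genus at most $g$ and $n$ boundary components. Since $F$ is essential, distinct boundary lines of $\widetilde F$ go to distinct $S$-planes, and these have disjoint circles at infinity. In particular $\chi(F)<0$, and an ideal triangulation spun around $\partial F$ can be straightened to a pleated surface [Th, Chapter 8]. So $F$ has a hyperbolic metric with geodesic boundary, and a 1-Lipschitz map $f$ in the given homotopy class taking $\partial F$ locally isometrically to $c$.

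From each $x\in\partial\widetilde F$ draw the half-open normal segment of length $u(f(x))$. By admissibility it does not reach another boundary line, and segments from different lines are disjoint. Segments from the same line are also disjoint. Their union therefore projects to an embedded region of $F$, of area $\int_{\partial F}\sinh(u\circ f)\,ds$. Thus
$$n\int_c\sinh u\,ds\le 2\pi(2g-2+n),$$
and the lemma follows. ∎

We use two admissible functions. The first, $u_1(x)$, is half the distance from a lift of $x$ to the union of the other $S$-planes.

For the second, fix $\varepsilon<1$ below the Margulis constant of $\mathbb H^3$. The *thick part* of $S$ consists of the points on no essential loop shorter than $\varepsilon$. Let $u_2(x)$ be the distance in $S$ from $x$ to the thick part.

To check that $u_2$ is admissible, let $x$ lie on an $S$-plane $P$, with $u_2(x)>0$. Then $x$ is in the collar about the axis of a short element $\beta$ preserving $P$. This element has no rotational part. So the open ball of radius $u_2(x)$ about $x$ in $\mathbb H^3$ lies in the tube of points moved less than $\varepsilon$ by $\beta$. By the Margulis lemma in $\widehat\Gamma$, such tubes about distinct axes are disjoint. The tube also misses every other $S$-plane $Q$. Otherwise it would meet its image under reflection in $Q$, and that reflection normalizes $\widehat\Gamma$. These two facts give admissibility.

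**Lemma 5.** *There is a graph $\Theta\subset S$ with at most $Ch$ edges, all of whose faces are discs, with the following property. With at most $3h-3$ exceptions, every slope with $\operatorname{gen}(c)\le g$ has a simple representative crossing $\Theta$ at most $C(g+1)$ times.*

*Proof.* Fix an $S$-plane $P$. Every other $S$-plane $Q$ projects orthogonally onto a disc $D(y,\rho)\subset P$, and elementary trigonometry gives
$$\sinh d(x,Q)=\frac{\cosh d(x,y)}{\sinh\rho}\qquad(x\in P). \tag{5}$$
These discs are the projections of the $D_Q$, so they are disjoint and embed disjointly in $S$; compare [Ba].

When $\rho\ge3$, call $D(y,\rho-2)$ a *hole*. Holes lie in the thick part and are at least 4 apart. Their total perimeter in $S$ is at most the area $4\pi(h-1)$ of $S$. If $x$ is within distance 1 of the complement of the holes, then (5) gives $\sinh d(x,Q)\ge e^{-3}$ for every $Q$. Hence $u_1(x)\ge u_0$ for an absolute constant $u_0>0$.

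Take a maximal $\varepsilon$-separated subset of the thick part. It has at most $Ch$ points, and its lift to $P$ is $\varepsilon$-separated. The Voronoi cells of the lift are convex and give a cell decomposition of $S$. By Euler's formula this has at most $Ch$ edges.

A subset of $P$ of diameter at most 1 containing $x$ meets only cells whose centers are within $u_2(x)+3$ of $x$. Comparing areas, we find that
$$\text{such a subset meets at most } Ce^{u_2(x)} \text{ cells.} \tag{6}$$

Form $\Theta$ from the Voronoi graph by adding the boundaries of the holes and erasing everything inside the holes. By (6), each unit arc on the boundary of a hole meets the Voronoi graph a bounded number of times. So $\Theta$ has at most $Ch$ edges. The boundary of a hole lies in the thick part and has diameter at least 2, so it is not contained in one cell. Hence all faces of $\Theta$ are discs.

At most $3h-3$ slopes have length at most $\varepsilon$. Divide any other slope $c$ into equal segments of length between $\varepsilon/2$ and $\varepsilon$. If a segment $I$ meets $\Theta$, then $u_1\ge u_0$ on $I$. Since $u_2$ is 1-Lipschitz, for $x\in I$ we have
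$$e^{u_2(x)}\le C\int_I(\sinh u_1+\sinh u_2)\,ds.$$
Move the division points slightly to put $c$ in general position. By (6) and convexity of the cells and holes, $I$ then crosses $\Theta$ at most $Ce^{u_2(x)}$ times. Sum over the segments and apply Lemma 4 to $u_1$ and $u_2$. ∎

**Lemma 6.** *Let $\Theta\subset S$ have $E$ edges and disc faces. The number of slopes with a simple representative crossing $\Theta$ at most $W$ times, away from the vertices, is at most*
$$\min\left\{4^W\binom{W+E}{E},\ \ 256^E\binom{W+6h-6}{6h-6}\right\}.$$

*Proof.* The curve is cut by $\Theta$ into at most $W$ *chords*. It is determined by its number of points on each edge, together with a noncrossing matching in each face. This gives the first bound.

For the second, choose a representative $c$ with fewest crossings. Each chord then joins two different sides of a face, and we call this pair of sides its *type*. Among these representatives choose one whose vector of multiplicities of types is lexicographically least.

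Collapsing chords of the same type gives a branched 1-manifold $\tau$, with one switch on each edge crossed, which carries $c$ with positive weights. In a face with $k$ sides the types used form a noncrossing graph on $k$ points, and there are at most $16^k$ such graphs. So there are at most $16^{2E}$ possibilities for $\tau$.

We claim that $\tau$ is a train track, that is, no complementary region is a smooth annulus or a disc with at most two cusps. A smooth disc would make $c$ trivial, and a smooth annulus would make $S$ a torus. Pushing $c$ across a disc with one cusp would reduce the number of crossings.

Suppose there is a bigon, and let $a$ and $b$ be the vectors of chord types along its two sides. Take a parallel copy of $c$ facing the first side, and push that part of it across the bigon until it runs along the second side. The result $c'$ is disjoint from $c$, isotopic to $c$, and carried by $\tau$, and its vector differs from that of $c$ by $b-a$. The opposite push changes the vector by $a-b$. By our choice of $c$, we must have $a=b$.

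Then $c$ and $c'$ have the same weights on $\tau$. So they are isotopic in the complement of a point $z$ in the middle of the bigon, and they cobound an annulus missing $z$. They also cobound the annulus swept out by the push, which contains $z$. Thus $S$ is a torus, a contradiction. This proves the claim.

For a train track which carries a curve with positive weights, the solutions of the switch equations form a space of dimension at most $6h-6$ [PH, Chapter 2]. So some set of at most $6h-6$ weights determines all the others, and hence determines $c$. These weights are nonnegative integers with sum at most $W$. This gives the second bound. ∎

Now take $E\le Ch$ and $W\le C(g+1)$ from Lemma 5. The second bound of Lemma 6 gives
$$N_S(g)\le3h-3+256^{Ch}\left(e\Bigl(1+\frac{C(g+1)}{6h-6}\Bigr)\right)^{6h-6},$$
and Theorem 3 follows. ∎

## Proof of Theorem 4

For $1\le a\le b$, the quantity $\log\binom{a+b}{a}$ is comparable to $a\log(1+b/a)$. In particular it changes by a bounded factor when $a$ and $b$ do. The upper bound therefore follows from Theorem 3 when $g\ge h$. When $g\le h$, it follows from Lemma 5 and the first bound of Lemma 6.

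For the lower bound, put $q=\lfloor h/2\rfloor$. We construct a simple manifold with a boundary component $S$ of genus $h$ such that
$$N_S(4k+5)\ge\binom{k+q}{q}\qquad\text{for all }k\ge0. \tag{7}$$
Taking $k=\lfloor(g-5)/4\rfloor$, which is at least $g/12$, then proves the theorem.

We use two results of Myers [My, Theorem 1.1 and Lemma 2.1].

(D) *A nonempty system of proper arcs in a ball is homotopic, with its ends fixed, to one with simple exterior.*

(E) *Suppose a compact orientable 3-manifold is split along a two-sided proper surface, each component of which has negative Euler characteristic, and the result $Y$ is simple. If the two copies of the surface, and their complement in $\partial Y$, are incompressible in $Y$, then the original manifold is simple.*

Let $B$ be the closed nonorientable surface with $\chi(B)=1-h$, written as the sum of $q$ tori and one or two projective planes. Let $V$ be the orientable $I$-bundle over $B$. Its boundary $S$ has genus $h$.

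Take the standard rose in $B$, whose complement is a disc. It has $h+1$ loops: $a_1,b_1,\dots,a_q,b_q$, a one-sided loop $x$, and possibly a second one-sided loop. Spread its vertex along a short interval of $a_1$, so that the other loops become disjoint arcs with ends on $a_1$.

Over $a_1$ lies an annulus in $V$, and over the other arcs lie $h$ rectangles. Mark two nearby points on each of these $h+1$ surfaces, away from the fibers over the short interval. Cutting $V$ along the annulus and then along the rectangles gives a ball with $2h+2$ pairs of marked points on its boundary. Join each pair by an arc in the ball. By (D), we can choose these arcs with simple exterior.

After regluing, the arcs form a link in $V$, each of whose components is null-homotopic in $V$. Let $M$ be its exterior. It is obtained from the exterior of the arcs by gluing first along twice-punctured rectangles and then along a twice-punctured annulus. At each stage the boundary curves of the gluing surfaces are essential in the boundary of a simple manifold. So (E) applies twice, and $M$ is simple.

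Let $k_1,\dots,k_q\ge0$ have sum at most $k$. There are $\binom{k+q}{q}$ such tuples. For each $i$ with $k_i>0$, take the simple closed curve $a_ib_i^{k_i-1}$ in the $i$-th handle. Join these curves to $x$ by band sums near the vertex of the rose. The result is a one-sided simple closed curve $\gamma$, homotopic to a path of length at most $k+1$ in the rose.

The preimage of $\gamma$ in $S$ is a slope $c$, which maps to $\gamma^2$ in $B$. Collapse the projective planes of $B$. The homology class of $c$ becomes $2\sum_{k_i>0}\pm(a_i+(k_i-1)b_i)$, so different tuples give different slopes.

Pulling back $V$ along the path gives a map of a Möbius band into $V$, with boundary $c$, which meets the link transversely in at most $2k+2$ points. Delete small discs around these points. Let $H\le\pi_1M$ be generated by the image of the fundamental group of this punctured band, together with the torus subgroup at each puncture. The punctured band has rank at most $2k+3$, and each torus needs one more generator. So $\operatorname{rank}H\le4k+5$.

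The map $\pi_1M\to\pi_1V=\pi_1B$ is injective on $\Pi$. It kills the torus subgroups, so it sends $H$ onto $\langle\gamma\rangle$. The image of $\Pi$ meets $\langle\gamma\rangle$ in $\langle\gamma^2\rangle$. Hence $H\cap\Pi=\langle c\rangle$.

Suppose $H=\langle c\rangle*H'$, and let $\phi:H\to\mathbb Z/2$ send $c$ to 1 and kill $H'$. Every $\mathbb Z^2$ subgroup of $H$ is conjugate into $H'$, so $\phi$ vanishes on the loops around the punctures. But in the punctured band, $c$ is homologous mod 2 to the sum of those loops. This is a contradiction.

Theorem 5 now gives $\operatorname{gen}(c)\le4k+5$, which proves (7). ∎

## Proof of Theorem 5

We may assume that $H$ has least rank among the subgroups satisfying the hypotheses. By Grushko's theorem, $H$ then has no nontrivial free splitting with $c$ in one factor.

Let $M_H$ be the cover of $M$ corresponding to $H$. Since $H\cap\Pi=\langle c\rangle$, one component of $\partial M_H$ is an open annulus with core $c$. Let $A$ be a compact core annulus in it. By McCullough's relative core theorem [Mc], there is a compact connected submanifold $Y\subset M_H$, with $\pi_1Y\to H$ an isomorphism and $Y\cap\partial M_H=A$.

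Let $F$ be a component of the closure of $\partial Y\setminus A$ which meets $A$. It is properly embedded in $M_H$, so it projects to a proper immersion in $M$. Its boundary consists of one or both components of $\partial A$. Since the genus of $\partial Y$ is at most $b_1(Y)$, the genus of $F$ is at most $\operatorname{rank}H$.

Suppose $F$ is not $\pi_1$-injective. The loop theorem gives a disc in $Y$ whose boundary is essential in $F$. Cutting along it splits $H$ freely, with $c$ in one factor. The splitting is nontrivial: either the disc is nonseparating, or the side not containing $A$ has a boundary component of positive genus. This contradicts the choice of $H$.

Now let $\alpha$ be an arc in $F$ whose image in $M$ is homotopic into $\partial M$ with its ends fixed. Lifting the homotopy, we see that $\alpha$ is homotopic in $Y$ to an arc $\alpha'$ in $A$. If the ends lie on the same component of $\partial A$, we can take $\alpha'$ in that component. Then $\alpha$ is inessential in $F$, by $\pi_1$-injectivity.

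Otherwise $\alpha$ conjugates one boundary curve of $F$ to the other in $\pi_1Y$, and hence in $\pi_1F$. So $F$ is an annulus and $F\cup A$ is a torus. On this torus, the loop $\alpha\cup\alpha'$ is homotopic to a simple loop crossing $c$ once, and it is null-homotopic in $Y$. By Dehn's lemma the simple loop bounds a disc in $Y$. A neighborhood of this disc together with $c$ is a solid torus with core $c$, cut off from the rest of $Y$ by a disc. Thus $\langle c\rangle$ is a free factor of $H$, contrary to hypothesis.

Therefore $F$ is essential. ∎
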